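# Sharp resonance gaps for star-shaped obstacles in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintz and Zworski proved that the Dirichlet resonances of a star-shaped obstacle in hyperbolic space of curvature $-\kappa^2$ satisfy $\operatorname{Im}\lambda\le-\kappa/2$. We prove that $\operatorname{Im}\lambda<-\kappa$ in every dimension $n\ge3$. In odd dimensions we prove $\operatorname{Im}\lambda\le-\kappa\coth\kappa\rho$ for obstacles of radius at most $\rho$. Both constants are optimal, and we determine the cases of equality. In dimension four we show that the ball is the unique extremal obstacle.

## 1. Introduction

Let $\mathbb H^n_\kappa$ be $\mathbb R^n$ with the metric $dr^2+s(r)^2d\omega^2$, where $s=\kappa^{-1}\sinh\kappa r$. We take $n\ge3$ and $\kappa>0$. When $n$ is odd we also allow the Euclidean case $\kappa=0$, $s=r$. Put
$$X=s'/s=\kappa\coth\kappa r,\qquad p=s^{-2}=X^2-\kappa^2=-X',$$
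so that $X=1/r$ when $\kappa=0$.

An *obstacle* is a bounded open set with smooth boundary. Let $\mathcal S_\rho$ be the class of obstacles with $0\in\mathcal O\subset B_\rho=\{r<\rho\}$ whose closure is star-shaped about $0$. As in [HZ1, §5], the enclosing ball is centred at the star centre.

The exterior Dirichlet resolvent
$$\mathcal R(\lambda)=\big(-\Delta-\tfrac{(n-1)^2}4\kappa^2-\lambda^2\big)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$$
continues meromorphically from $\operatorname{Im}\lambda>0$ to $\mathbb C$ (see [HZ1, DZ]). Its poles are the *resonances*.

### Previous results

For $\mathcal O\in\mathcal S_\rho$, the best bounds I know of are the following.

* Hintz and Zworski [HZ1, Theorem 1] proved $\operatorname{Im}\lambda\le-\kappa/2$ for all $n\ge2$, and noted that this is optimal for $n=2$.
* For odd $n$ and boundaries nowhere flat to infinite order, they proved $\operatorname{Im}\lambda\le-\mu/\rho$ with $\mu\approx0.0482$ [HZ1, Theorem 2]. Their refined version improves on $\kappa/2$ only when $\kappa\rho<0.1221$. They conjectured that $\mu=1$ is admissible.
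* For $\kappa=0$ and odd $n$, Ralston [R] proved $\operatorname{Im}\lambda\le-1/\rho$. Balls attain this when $n=3,5$.

In [HZ2, §6] it is conjectured that the ball is the only non-trapping extremizer of Ralston's bound in $\mathbb R^3$. The convex case is singled out there as an open problem.

### New results

Define
$$\gamma_*=\begin{cases}\kappa\coth\kappa\rho,& n\text{ odd},\\ \kappa\beta,& n=4,\\ \kappa\min\{\coth\kappa\rho,\ \tfrac{n-2}2\},& n\ge6\text{ even}.\end{cases}$$
Here $\beta$ is the unique root in $(1,\frac32)$ of
$${}_2F_1\big(\tfrac32,-\tfrac12;1-\beta;\tfrac{1-\coth\kappa\rho}2\big)=0 .$$
We show in §4 that this root exists, is unique, and is less than $\coth\kappa\rho$. Thus $\kappa<\gamma_*\le X(\rho)$ in all cases.

**Theorem 1.** Every resonance of every $\mathcal O\in\mathcal S_\rho$ satisfies $\operatorname{Im}\lambda\le-\gamma_*$. Equality occurs if and only if $n\in\{3,4,5\}$, $\mathcal O=B_\rho$ and $\lambda=-i\gamma_*$.

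**Theorem 2.** For all $n\ge3$ and $\rho,\eta>0$, some $\mathcal O\in\mathcal S_\rho$ has a resonance with $\operatorname{Im}\lambda>-(1+\eta)\kappa\coth\kappa\rho$.

These theorems have three immediate consequences.

1. For every $n\ge3$, all star-shaped obstacles satisfy $\operatorname{Im}\lambda<-\kappa$. Letting $\rho\to\infty$ in Theorem 2 shows that $\kappa$ is the optimal universal constant.
2. Since $\kappa\coth\kappa\rho\ge1/\rho$, the conjecture $\mu=1$ holds, with no flatness assumption.
3. The constant $\gamma_*$ is optimal on $\mathcal S_\rho$ for all odd $n$, for $n=4$, and for even $n\ge6$ when $\coth\kappa\rho\le\frac{n-2}2$. In particular Ralston's constant is optimal in every odd dimension.

In the remaining case ($n\ge6$ even, $\coth\kappa\rho>\frac{n-2}2$) we do not determine the optimal constant. It lies between $\frac{n-2}2\kappa$ and $\frac{n-1}2\kappa$; see §5.

We also settle the convex case of the conjecture in [HZ2].

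**Corollary 3.** If $\mathcal O\subset B_1\subset\mathbb R^3$ is a convex obstacle and the infimum of $|\operatorname{Im}\lambda|$ over its resonances is $1$, then $\mathcal O=B_1$.

The main new tool is a monotonicity formula for the $H^{-1}$ norm of the incoming part of a resonant state on spherical slices (Lemma 5). It gives three inequalities on spheres enclosing the obstacle (§3). The outgoing condition gives the three opposite inequalities (§4).

## 2. Resonant states

Write
$$\nu=i\lambda=\gamma+ix,\qquad\text{so that }\gamma=-\operatorname{Im}\lambda .$$
Let $S=\mathbb S^{n-1}$. The substitution $w=s^{(n-1)/2}u$ turns the homogeneous equation into
$$w''=(\nu^2+s^{-2}L)w,\qquad L=-\Delta_S+\tfrac{(n-1)(n-3)}4\ge0. \tag{2.1}$$
The eigenvalues of $L$ are $k(k-1)$ with $k\in\frac{n-1}2+\mathbb N_0$. A function $e^{\nu r}f(X)$ solves the $k$-th radial equation exactly when
$$(X^2-\kappa^2)f''+2(X-\nu)f'=k(k-1)f. \tag{2.2}$$
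Primes on $f$ always denote derivatives in $X$.

The classical ladder operator $kX-\partial_r$ maps solutions of the $k$-th equation to solutions of the $(k+1)$-st. It acts on $f$ by
$$f\mapsto(kX-\nu)f+(X^2-\kappa^2)f'. \tag{2.3}$$

Define $w_k=e^{\nu r}f_k(X)$ as follows.

* For integer $k$, take $f_1=1$ and iterate (2.3). Then $f_k$ is a polynomial in $X$ of degree exactly $k-1$, and $f_2=X-\nu$.
* For half-integer $k$, take $f_k=\mathbf F\big(k,1-k;1-\nu/\kappa;\frac{1-X/\kappa}2\big)$, where $\mathbf F(a,b;c;z)={}_2F_1(a,b;c;z)/\Gamma(c)$. This is holomorphic for $X\notin(-\infty,-\kappa]$.

In both cases $w_k$ is entire in $\nu$, is never the zero function of $r$, and decays at infinity when $\gamma<0$. If $x\ne0$, then $f_k(\kappa)\neq0$, and $f_k$ spans the solutions of (2.2) that are holomorphic at $X=\kappa$. In that case (2.3) maps $f_k$ to a nonzero multiple of $f_{k+1}$.

Call $w$ *outgoing* if, for large $r$, each of its spherical harmonic coefficients is a multiple of the corresponding $w_k$.

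**Lemma 4.** If $\lambda$ is a resonance, then (2.1) has a nonzero outgoing solution outside $\mathcal O$ that is smooth up to $\partial\mathcal O$ and vanishes there. If $w_k(\rho)=0$, then $\lambda$ is a resonance of $B_\rho$.

*Proof.* Choose $F\in C_c^\infty$ such that $\mathcal R(\cdot)F$ has a pole at $\lambda$, and take the leading Laurent coefficient. It solves the homogeneous Dirichlet problem, so it is smooth up to the boundary.

For large $r$, each coefficient of $s^{(n-1)/2}\mathcal R(\cdot)F$ has zero Wronskian with $w_k$. This holds in the upper half-plane by square integrability, and hence everywhere by continuation. It passes to the leading Laurent coefficient.

For the ball, the Green function of the $k$-th mode is $\psi(r_<)w_k(r_>)/w_k(\rho)$, where $\psi$ is the solution with $\psi(\rho)=0$, $\psi'(\rho)=1$. This gives the last claim. ∎

## 3. Inequalities coming from the obstacle

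Let $\mathcal O\in\mathcal S_\rho$, let $w$ be as in Lemma 4, and put $\phi=w'-\nu w$. Outside $\overline{\mathcal O}$,
$$w'=\nu w+\phi,\qquad \phi'=-\nu\phi+s^{-2}Lw. \tag{3.1}$$
Extend $w$ and $\phi$ by zero. Norms and inner products are taken in $L^2(S)$ at fixed $r$. Put
$$I=\|w\|^2,\qquad M=\int_0^rI,\qquad K=I-2\gamma M,\qquad R=\operatorname{Re}\langle\phi,w\rangle,$$
$$U=s^{-2}\Big(\|\nabla_Sw\|^2+\tfrac{(n-1)(n-3)}4\|w\|^2\Big).$$
All of these vanish for small $r$.

Because $\mathcal O$ is star-shaped, the open sets $\Omega_r=\{\omega:(r,\omega)\notin\overline{\mathcal O}\}$ increase with $r$. Let $L_r$ be the realization of $L$ with form domain $H^1_0(\Omega_r)$. The function $w(r,\cdot)$ is Lipschitz and vanishes off $\Omega_r$, and $Lw$ is bounded on $\Omega_r$. So $w(r,\cdot)$ lies in the domain of $L_r$; no regularity of $\partial\Omega_r$ is needed.

The function $\phi\bar w$ is locally Lipschitz, since it vanishes on $\partial\mathcal O$. Hence (3.1) gives, almost everywhere,
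$$I'=2\gamma I+2R,\qquad\langle\phi,w\rangle'=-2ix\langle\phi,w\rangle+\|\phi\|^2+U .$$
Therefore
$$K'=2R,\qquad \langle\phi,w\rangle=R-ixK,\qquad R'=\|\phi\|^2+U-2x^2K. \tag{3.2}$$
In the same way, $T:=\operatorname{Re}\langle w'-Xw,w\rangle=R-(X-\gamma)I$ satisfies
$$T'=\|w'-Xw\|^2+U+(\gamma^2-\kappa^2-x^2)I. \tag{3.3}$$

For $\delta>0$, let $B_\delta(r)$ be $(L_r+\delta)^{-1}$ on $L^2(\Omega_r)$ and zero on its orthogonal complement in $L^2(S)$. Define
$$N=\lim_{\delta\downarrow0}s^2\langle B_\delta\phi,\phi\rangle,\qquad G=N-K.$$
The limit is increasing, and $N(r)=0$ only if $\phi(r,\cdot)=0$.

**Lemma 5.** The function $N$ is locally bounded, and in the sense of distributions
$$G'\ge2(X-\gamma)N. \tag{3.4}$$
Moreover,
$$U\ge x^2(2K-N). \tag{3.5}$$

*Proof.* Let $r_0=\max_{\overline{\mathcal O}}r$. For $r<r_0$ the complement of $\Omega_r$ has interior points, so $\ker L_r=0$. For $r>r_0$ we have $L_r=L$, whose kernel is trivial unless $n=3$. When $n=3$ the kernel is the mode $k=1$, and $\phi$ has no such component because $w_1=e^{\nu r}$. Thus $\phi\perp\ker L_r$ for all $r\ne r_0$, and $N<\infty$ for $r>r_0$.

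We have
$$\langle B_\delta(r)g,g\rangle=\sup_{v\in H^1_0(\Omega_r)}\big\{2\operatorname{Re}\langle g,v\rangle-\|L^{1/2}v\|^2-\delta\|v\|^2\big\},$$
so $B_\delta(r)$ is nondecreasing in $r$. Let $\tilde\phi$ be a smooth extension of $\phi$ across $\partial\mathcal O$, and put $Q_\delta=\langle B_\delta\tilde\phi,\tilde\phi\rangle=\langle B_\delta\phi,\phi\rangle$. For $h>0$, monotonicity and positivity of $B_\delta$ give
$$Q_\delta(r+h)-Q_\delta(r)\ge2\operatorname{Re}\langle B_\delta(r)\tilde\phi(r),\tilde\phi(r+h)-\tilde\phi(r)\rangle .$$
Hence $Q_\delta'\ge2\operatorname{Re}\langle\phi,B_\delta\tilde\phi'\rangle$ as distributions. By (3.1),
$$B_\delta\tilde\phi'=-\nu B_\delta\phi+s^{-2}(w-\delta B_\delta w),$$
and so
$$(e^{2\gamma r}Q_\delta)'\ge2e^{2\gamma r}s^{-2}\operatorname{Re}\langle\phi,w-\delta B_\delta w\rangle .$$

The right side is locally bounded uniformly in $\delta$. Integrating up to a radius larger than $r_0$ shows that $Q_\delta$ is too. By the spectral theorem, $\delta B_\delta$ converges strongly to the projection onto $\ker L_r$. Thus $\langle\phi,\delta B_\delta w\rangle\to0$ for $r\neq r_0$. Dominated convergence now gives $N'\ge2(X-\gamma)N+2R$, which is (3.4).

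By Cauchy–Schwarz, $x^2K^2\le|\langle\phi,w\rangle|^2\le NU$. Hence $2x^2K\le U+x^2N$, which is (3.5). ∎

By (3.4), $N$ and $G$ have locally bounded variation and can only jump upwards. We use their right-continuous representatives.

**Proposition 6.** In each case below, the stated quantity is nonnegative at $r_1$. It vanishes only if $w=0$ on $\{r<r_1\}$.

* **(A)** $R$, provided $\gamma\le X(r_1)$ and either $x=0$ or $x^2\le\gamma^2-\kappa^2$.
* **(B)** $G$, provided $\gamma\le\kappa$.
* **(C)** $x^2G+pR$, provided $\gamma=1=X(r_1)$.

*Proof.* In each case, vanishing will force $w'=a(r)w$ on $(0,r_1)$ for a smooth scalar function $a$. This implies $w=0$ there, since $w=0$ for small $r$.

(A) If $x=0$, then $R'\ge\|\phi\|^2$ by (3.2). Otherwise $T'\ge\|w'-Xw\|^2$ by (3.3), and $R(r_1)\ge T(r_1)$.

(B) This follows from (3.4), since $X>\kappa$.

(C) Put $P=p(r_1)=1-\kappa^2\in(0,1]$ and $y=X-1$. On $(0,r_1)$ we have $y>0$ and $y'=-(P+2y+y^2)$. Also $G\ge0$ there, by (3.4). Since $N=G+I-2M$, (3.4) gives
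$$(G-2yM)'\ge2yG+2(P+y^2)M.$$
Hence $Y=X(G-2yM)$ satisfies
$$Y'+2PY\ge(P+2Py+y^2)G+2\big(P+y^2(3-2P+2y)\big)M\ge P(G+2M).$$
Next, (3.5) gives $U-x^2I\ge-x^2(G+2M)$. So by (3.3),
$$\begin{aligned}T'+2PT&=\|w'-(X-P)w\|^2+P(1-P)I+U-x^2I\\&\ge\|w'-(X-P)w\|^2-x^2(G+2M).\end{aligned}$$
Combining the two inequalities,
$$\big(e^{2Pr}(x^2Y+PT)\big)'\ge Pe^{2Pr}\|w'-(X-P)w\|^2 .$$
Integrate over $(0,r_1)$. At $r_1$ we have $Y=G$ and $T=R$, and a jump of $G$ at $r_1$ has the favourable sign. ∎

## 4. Inequalities coming from infinity

Put $\phi_k=w_k'-\nu w_k$. Define $R_k$, and $K_k$ when $x\neq0$, by $\phi_k\bar w_k=R_k-ixK_k$. Set
$$N_k=\frac{|\phi_k|^2}{k(k-1)p},\qquad G_k=N_k-K_k .$$
For $k=1$ we have $\phi_1=0$, and all these quantities are taken to be zero.

For $r\ge\rho$, Parseval's identity gives $R=\sum_k a_kR_k$ and, if $x\ne0$, $G=\sum_ka_kG_k$. The constants $a_k\ge0$ are the same in both sums.

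**Proposition 7.** Let $k\in\frac{n-1}2+\mathbb N_0$.

* **(A)** If $\gamma\le\gamma_*$, then $R_k(\rho)\le0$. In this range, $w_k(\rho)=0$ if and only if $\nu=\gamma_*$ and $k\in\{\frac32,2\}$.
* **(B)** If $x\ne0$ and $\gamma\le\kappa$, then $G_k\le0$ everywhere.
* **(C)** If $\gamma=1=X(r_1)$ and $x^2\ge p(r_1)$, then $x^2G_k+pR_k\le0$ at $r_1$.

The case $k=1$ is trivial, so assume $k>1$. Write $f=f_k$ and $A_j=k(k-1)-j(j+1)$. Differentiating (2.2) $j$ times gives
$$pf^{(j+2)}+2((j+1)X-\nu)f^{(j+1)}=A_jf^{(j)}. \tag{4.1}$$
Write $f^{(j+1)}\overline{f^{(j)}}=c_j+ixd_j$ with $c_j,d_j$ real; $d_j$ is used only when $x\neq0$. Multiplying (4.1) by $\overline{f^{(j+1)}}$ gives
$$A_jc_j=pc_{j+1}+2((j+1)X-\gamma)|f^{(j+1)}|^2, \tag{4.2}$$
$$A_jd_j=-pd_{j+1}+2|f^{(j+1)}|^2. \tag{4.3}$$
Since $\phi_k=-pe^{\nu r}f'$, we also have
$$(R_k,\ K_k,\ N_k)=pe^{2\gamma r}\big(-c_0,\ d_0,\ |f'|^2/A_0\big). \tag{4.4}$$

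### Proof of (A)

We evaluate at $X=X(\rho)\ge\gamma$. Note that $c_0>0$ implies both $R_k<0$ and $w_k\neq0$.

*Integer $k$.* For $k=2$ the claim follows from $f=X-\nu$. For $k\ge3$ we have $c_{k-1}=0$, $f^{(k-1)}\ne0$, and $A_j>0$ for $j\le k-2$. Descending in (4.2) gives $c_0>0$.

*Half-integer $k=j+\frac12$.* Rescale so that $\kappa=1$. Here $A_0,\dots,A_{j-1}>0$ and $A_j=-(j+\frac14)$. For $\gamma<j+1$, the hypergeometric series shows that $f^{(j)}(1)\ne0$.

Consider $V(X)=(X+1)f^{(j+1)}/f^{(j)}$ for $X\ge1$. By (4.1), $V(1)=A_j/(j+1-\nu)$ and
$$(X^2-1)V'=(X+1)A_j-(X-1)V^2-\big((2j+1)X+1-2\nu\big)V.$$
Hence, wherever $V\ne0$,
$$(X^2-1)|V|'\le(j+\tfrac14)(X+1)+(X-1)|V|^2-\big((2j+1)X+1-2\gamma\big)|V|. \tag{4.5}$$

Suppose $\gamma\le j$. Then $|V(1)|<2j$. At $|V|=2j$, the right side of (4.5) is at most $(\frac14-j)(X+1)<0$. So $|V|<2j$ on $[1,\infty)$, and in particular $f^{(j)}$ has no zero there. It follows that
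$$p|c_j|<2j(X-1)|f^{(j)}|^2\le2(jX-\gamma)|f^{(j)}|^2 .$$
By (4.2), $c_{j-1}>0$, and descending further gives $c_0>0$. This covers every case except $n=4$, $k=\frac32$.

*The case $k=\frac32$, $j=1$.* Let $\gamma<\frac32$. Then $|V(1)|<\frac52$, and at $|V|=\frac52$ the right side of (4.5) equals $5\gamma-\frac{15}2<0$. So $f'$ has no zero on $[1,\infty)$.

For $\nu=1$ we have $f(1)=0$ and $f'(1)>0$, so $f(X(\rho))>0$. For $\nu=\frac32$ we have $f=(\frac{X+1}2)^{-3/2}/\Gamma(-\frac12)<0$. Hence $f(X(\rho))$ vanishes at some $\nu=\beta\in(1,\frac32)$.

Let $v=-V|_{\nu=\beta}$. It satisfies (4.5) with equality, with $v$ and $\beta$ in place of $|V|$ and $\gamma$. If $\gamma\le\beta$ and $\nu\ne\beta$, then $|V(1)|<v(1)$. ODE comparison then gives $|V|<v$ on $[1,\infty)$.

At $X=X(\rho)$, equation (2.2) with $\nu=\beta$ reads $(X-1)v=2(X-\beta)$. Thus $\beta<X(\rho)$. For $\nu$ as above it also gives $(X-1)|V|<2(X-\gamma)$, so $c_0>0$ by (4.2). This proves (A), and also the uniqueness of $\beta$.

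### Proof of (B)

At $X=\kappa$ we have $p=0$. There (2.2) gives $f'\ne0$, and (4.3) gives $A_0d_0=2|f'|^2$. By (4.4), $G_k<0$ for large $r$. On the other hand, (3.1) gives $G_k'=2(X-\gamma)N_k\ge0$. So $G_k<0$ everywhere.

### Proof of (C)

All quantities are evaluated at $r_1$, where $X=1$ and $0<p\le\min(1,x^2)$. Put $H_k=x^2G_k+pR_k$. We use induction on $k$.

*Base case $k=2$.* Here $f=-ix$ and $f'=1$. So $R_2=0$ and $K_2=2N_2$, and hence $H_2<0$.

*Base case $k=\frac32$.* Now $\kappa>0$, so $p<1$. The function $f$ is holomorphic in $|X-1|<1+\kappa$, so $|f^{(j)}(1)|\le Cj!$.

For $j\ge1$ we have $A_j\le-j^2$, and (4.3) gives $|A_j|d_j\le pd_{j+1}$. Iterating up to an index $J$ gives $d_2\le C'J^3p^J$. Letting $J\to\infty$, we get $d_2\le0$.

Then (4.3) with $j=1$ gives $\frac54d_1\le-2|f''|^2$. Since $|xd_1|\le|f'||f''|$, we conclude that
$$d_1\le0,\qquad|f''|\le\frac5{8|x|}|f'| .$$
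Now (4.2) and (4.3) with $j=0$, together with (4.4), give $K_k\ge2N_k$ and $|R_k|\le\frac{5p}{8|x|}N_k$. Since $|x|^3\ge p^2$,
$$H_k\le\Big(-x^2+\frac{5p^2}{8|x|}\Big)N_k\le0 .$$

*Inductive step.* Drop the index $k$, and mark the index $k+1$ by $+$. Up to a common nonzero factor, the ladder operator gives
$$w_+=(k-1-ix)w-\phi,\qquad\phi_+=-k^2pw+(k+1+ix)\phi .$$
Put $a=k^2-1$ and $U=k(k-1)p|w|^2$. Expanding $\phi_+\bar w_+$ and $|\phi_+|^2$ gives
$$\begin{aligned}
R_+&=-kU-kapN+2kx^2K+(k^2p+a-x^2)R,\\
K_+&=\tfrac k{k-1}U+k(k-1)pN+(a-x^2-k^2p)K-2kR,\\
N_+&=\tfrac{k^2}aU+\big(a+\tfrac{k-1}{k+1}x^2\big)N-\tfrac{2k}{k+1}x^2K-2kR.
\end{aligned}$$
Set
$$W=U-2x^2K+x^2N,\qquad\xi=ap-x^2,\qquad D=a-k^2p+\tfrac{k^2+1}ax^2 .$$
The formulas above become
$$G_+=DG+\tfrac ka(\xi N-W),\qquad R_+=\big(D+\tfrac{2k^2}a\xi\big)R-k(W+\xi N).$$
Therefore
$$H_+=DH-\tfrac ka\Big[\xi^2N+(x^2+ap)W-2kp\xi R\Big]. \tag{4.6}$$

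Since $UN=R^2+x^2K^2$, we have $W\ge0$ and $WN=R^2+x^2G^2\ge R^2$. Also $x^2+ap\ge k^2p\ge k^2p^2$. So the bracket in (4.6) is nonnegative.

Finally, $D\ge a-k^2p+p=a(1-p)\ge0$. Hence $H\le0$ implies $H_+\le0$. ∎

## 5. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Let $\lambda$ be a resonance with $\gamma\le\gamma_*$, and take $w$ from Lemma 4. One of the following cases holds.

* **(A)** $x=0$, or $\gamma>\kappa$ and $x^2\le\gamma^2-\kappa^2$. Take $r_1=\rho$.
* **(B)** $x\ne0$ and $\gamma\le\kappa$. Take $r_1=\rho$.
* **(C)** $\gamma>\kappa$ and $x^2>\gamma^2-\kappa^2$. Take $r_1\ge\rho$ with $X(r_1)=\gamma$. Multiplying the metric by $\gamma^2$ reduces to $\gamma=1$, and then $x^2>p(r_1)$.

In each case, sum the corresponding part of Proposition 7 over the modes. This shows that the quantity in the same part of Proposition 6 is nonpositive. Hence $w=0$ on $\{r<\rho\}$.

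The complement of $\overline{\mathcal O}$ is connected, and $w$ is real analytic and not identically zero there. So this complement does not meet $B_\rho$; that is, $\mathcal O=B_\rho$.

The Dirichlet condition now gives $w_k(\rho)=0$ for some $k$. By Proposition 7(A), $\nu=\gamma_*$ and $k\in\{\frac32,2\}$. Such a $k$ belongs to $\frac{n-1}2+\mathbb N_0$ exactly when $n\in\{3,4,5\}$. Conversely, in these dimensions $-i\gamma_*$ is a resonance of $B_\rho$ by Lemma 4. ∎

*Proof of Corollary 3.* Let $o$ and $\rho\le1$ be the centre and radius of the smallest closed ball containing $\overline{\mathcal O}$. Then $o$ is a convex combination of points where $\partial\mathcal O$ touches the sphere.

Suppose $o\in\partial\mathcal O$. A supporting plane at $o$ would then contain one of these contact points. By smoothness it would be tangent to the sphere there, which is impossible for a plane through the centre. So $o\in\mathcal O$, and $\mathcal O\in\mathcal S_\rho$ with origin $o$.

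Convex obstacles are non-trapping, so they have finitely many resonances in each horizontal strip [DZ, §4.6]. The infimum is therefore attained. Theorem 1 with $\kappa=0$ forces $\rho=1$ and shows that $\mathcal O$ is a unit ball. ∎

*Remark.* Let $n$ be even, $k=\frac{n-1}2$ and $z=\frac12(1-X/\kappa)$. Pfaff's transformation and Gauss's summation formula give
$$(1-z)^{1-k}f_k\longrightarrow\frac{\Gamma(2k-1)}{\Gamma(k)\Gamma(k-\nu/\kappa)}\qquad(X\to\infty),$$
locally uniformly in $\nu$. By Hurwitz's theorem and Lemma 4, small balls have a resonance tending to $-i\kappa\frac{n-1}2$. So in even dimensions the optimal constant on $\mathcal S_\rho$ is at most $\frac{n-1}2\kappa$.

## 6. Proof of Theorem 2

We first find the required resonance for a radial potential in a thin shell. We then reproduce the potential by many thin radial spikes, using the homogenization method of Rauch–Taylor [RT] and Cioranescu–Murat [CM].

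For $b>0$ and $0<\rho_1<\rho$, consider the problem
$$\big(-\partial_r^2+s^{-2}(L+b\mathbf 1_{r<\rho})+\nu^2\big)w=F\quad(r>\rho_1),\qquad w|_{r=\rho_1}=0. \tag{6.1}$$
Let $\psi_k$ solve the homogeneous equation of the $k$-th mode with $\psi_k(\rho_1)=0$ and $\psi_k'(\rho_1)=1$. Put $\mathcal W_k(\nu)=(\psi_k'w_k-\psi_kw_k')(\rho)$. This function is entire. It has no zero with $\nu<0$, because the operator in (6.1) is then positive.

Write $k_0=\frac{n-1}2$ and $X_0=X(\rho)$.

### Step 1: a resonance for the potential

*We claim that, for suitable $b$ and $\rho_1$, the function $\mathcal W_{k_0}$ has a non-real zero $\nu_0$ with $\operatorname{Re}\nu_0<(1+\eta)X_0$.*

Let $E_1(\tau)>0$ be the first Dirichlet eigenvalue of $-\partial_t^2+t$ on $[0,\tau]$, with eigenfunction $v$. Integrating $(v'^2-(t-E_1)v^2)'=-v^2$ and using Hadamard's formula $E_1'(\tau)=-v'(\tau)^2/\int v^2$, we get
$$\theta:=\frac{v'(0)^2}{\int v^2}=1-E_1'(\tau).$$
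Since $E_1>0$ for all $\tau$, we can fix $\tau$ with $\theta<1+\eta$.

For small $h>0$ put $\rho_1=\rho-\tau h$ and $q=(k_0(k_0-1)+b)s^{-2}$. Choose $b$ so that $-q'(\rho)=2X_0q(\rho)=h^{-3}$. Substitute
$$r=\rho-ht,\qquad\nu=i\big(q(\rho)+h^{-2}E\big)^{1/2},$$
with $E$ in a fixed complex disc about $E_1$. Then $\psi=\psi_{k_0}/h$ satisfies
$$\psi_{tt}=(t-E+O(h))\psi\ \text{ on }[0,\tau],\qquad\psi|_{t=\tau}=0,\quad\psi_t|_{t=\tau}=-1 .$$
So $\psi$ converges in $C^1[0,\tau]$ as $h\to0$, uniformly in $E$.

Also $\nu=ix(1+o(1))$ with $x^2\sim q(\rho)$, and
$$\Lambda:=w_{k_0}'(\rho)/w_{k_0}(\rho)=\nu+o(1).$$
For integer $k_0$, this holds because $f_{k_0}$ is a polynomial in $\nu$ with constant leading coefficient. For half-integer $k_0$, it follows by applying the following estimate to $f_{k_0}$ and $f_{k_0}'$: for fixed $a_1,a_2$ and $z<0$, one has ${}_2F_1(a_1,a_2;c;z)=1+O(1/c)$ as $c\to\infty$ with $\operatorname{dist}(c,-\mathbb N_0)$ bounded below [DLMF, §15.12(ii)].

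The equation $\mathcal W_{k_0}=0$ reads $\psi+\psi_t/(h\Lambda)=0$ at $t=0$, and $h|\Lambda|\to\infty$. By Hurwitz's theorem it has a root $E(h)\to E_1$. At this root,
$$2\gamma x\int_{\rho_1}^\rho|\psi|^2dr=\operatorname{Im}(\psi_r\bar\psi)(\rho)=|\psi_r(\rho)|^2\,\frac{\operatorname{Im}\Lambda}{|\Lambda|^2}=\frac{1+o(1)}x|\psi_r(\rho)|^2 .$$
Hence $\gamma=(1+o(1))\theta/(2x^2h^3)\to\theta X_0$. This proves the claim. We now fix $b$, $\rho_1$ and $\nu_0$.

### Step 2: the obstacles

Take a maximal $2\varepsilon$-separated set $\{\omega_i\}\subset S$. Its Voronoi cells satisfy $B(\omega_i,\varepsilon)\subset V_i\subset \overline B(\omega_i,2\varepsilon)$.

Since $\dim S\ge2$, points have zero capacity. So we can choose a closed ball about $\omega_i$ whose capacity relative to $B(\omega_i,\varepsilon)$ is exactly $b|V_i|$. Let $Z_\varepsilon$ be the union of these balls.

Let $\chi_\varepsilon$ be the continuous function equal to $0$ on $Z_\varepsilon$, equal to $1$ outside $\bigcup_i B(\omega_i,\varepsilon)$, and harmonic in between. Then $\|\nabla\chi_\varepsilon\|^2=b|S|$, and $\|1-\chi_\varepsilon\|=O(\varepsilon)$ by Poincaré's inequality.

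If $g\in H^1(S)$ vanishes on $Z_\varepsilon$, Green's formula gives
$$\int_S\nabla\chi_\varepsilon\cdot\nabla g=\sum_ib|V_i|\operatorname*{avg}_{\partial B(\omega_i,\varepsilon)}g=b\int_Sg+O(\varepsilon)\|\nabla g\|. \tag{6.2}$$
The last step uses the trace and Poincaré inequalities on the balls $B(\omega_i,2\varepsilon)$, which have bounded overlap.

Choose $\tilde\chi_\varepsilon\in C_c^\infty(S\setminus Z_\varepsilon)$ with $\|\tilde\chi_\varepsilon-\chi_\varepsilon\|_{H^1}\le\varepsilon$. Choose a smooth function $\varrho_\varepsilon:S\to[\rho_1,\rho]$ equal to $\rho$ on $Z_\varepsilon$ and to $\rho_1$ on $\operatorname{supp}\tilde\chi_\varepsilon$. Set
$$\mathcal O_\varepsilon=\{r<\varrho_\varepsilon(\omega)\}\in\mathcal S_\rho .$$

**Claim.** Suppose $w_\varepsilon$ solves $(-\partial_r^2+s^{-2}L+\nu_\varepsilon^2)w_\varepsilon=F_\varepsilon$ outside $\mathcal O_\varepsilon$ with Dirichlet conditions, and is extended by zero. Suppose that $\nu_\varepsilon\to\nu$, that $F_\varepsilon\to F$ in $L^2$, and that $w_\varepsilon\rightharpoonup w$ in $H^1_{\rm loc}([\rho_1,\infty)\times S)$. Then $w$ solves (6.1).

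*Proof.* The boundary condition passes to the limit. Let $\varphi\in C_c^\infty(\{r>\rho_1\})$. Let $\zeta(r)\in[0,1]$ be a cutoff equal to $1$ near $\{r\le\rho\}$ and to $0$ for $r\ge\rho+\sigma$.

Test the equation against $\varphi(1-\zeta+\zeta\tilde\chi_\varepsilon)$, which is supported outside $\overline{\mathcal O_\varepsilon}$. Every term converges to the corresponding term for $w$ and $\varphi$, apart from the extra term
$$\iint s^{-2}\zeta\varphi\,\nabla_Sw_\varepsilon\cdot\nabla\tilde\chi_\varepsilon=\iint s^{-2}\zeta\,\nabla_S(\varphi w_\varepsilon)\cdot\nabla\chi_\varepsilon+o(1).$$
Here we used that $w_\varepsilon\to w$ in $L^2_{\rm loc}$ and $\nabla\chi_\varepsilon\rightharpoonup0$.

By (6.2), the part with $r<\rho$ tends to $\iint_{r<\rho}bs^{-2}\varphi w$. By Cauchy–Schwarz, the rest is $O(\sigma^{1/2})$ uniformly in $\varepsilon$. Let $\varepsilon\to0$ and then $\sigma\to0$. ∎

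### Step 3: the resonance persists

Choose a closed disc $\mathcal D$ about $\nu_0$ inside $\{\operatorname{Re}\nu<(1+\eta)X_0\}\setminus\mathbb R$, with no zero of any $\mathcal W_k$ on $\partial\mathcal D$. This is possible because these zeros form a countable set. Choose a radial $F\in C_c^\infty((\rho,\rho+1))$ with $\int Fw_{k_0}\,dr\ne0$ at $\nu=\nu_0$.

Suppose that, along a sequence $\varepsilon\to0$, the obstacle $\mathcal O_\varepsilon$ has no resonance with $i\lambda\in\mathcal D$. Put
$$u_\varepsilon=\mathcal R_\varepsilon(\lambda)\big(s^{-(n-1)/2}F\big),\qquad w_\varepsilon=s^{(n-1)/2}u_\varepsilon .$$
Then $w_\varepsilon$ is outgoing, and holomorphic in $\nu$ near $\mathcal D$.

Let $\|\cdot\|_*$ be the $L^2$ norm on $\{r<\rho+3\}$. Caccioppoli's inequality bounds $w_\varepsilon$ in $H^1(\{r<\rho+2\})$ by $C(1+\|w_\varepsilon\|_*)$, uniformly in $\varepsilon$ and $\nu\in\mathcal D$.

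Let $\vartheta(r)$ be a cutoff equal to $0$ for $r\le\rho+1$ and to $1$ for $r\ge\rho+2$. Continuation from the upper half-plane gives
$$\vartheta u_\varepsilon=\mathcal R_{\rm free}(\lambda)[-\Delta,\vartheta]u_\varepsilon .$$
The free resolvent has no poles off the imaginary $\lambda$-axis. So an $H^1$ bound of the same form holds on every bounded set.

Suppose $\|w_\varepsilon\|_*$ were unbounded for $\nu\in\partial\mathcal D$. After normalizing, Rellich's theorem and the Claim would give a nonzero outgoing solution of (6.1) with zero right side and $\nu\in\partial\mathcal D$. Some $\mathcal W_k(\nu)$ would then vanish, which we have excluded.

So $w_\varepsilon$ is bounded, and for each $\nu\in\partial\mathcal D$ it converges to the unique outgoing solution of (6.1). Consequently the holomorphic functions $\iint w_\varepsilon F\,dr\,d\omega$ converge boundedly on $\partial\mathcal D$ to
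$$\Phi(\nu)=\frac{|S|}{\mathcal W_{k_0}(\nu)}\iint\psi_{k_0}(\min(r,r'))\,w_{k_0}(\max(r,r'))\,F(r)F(r')\,dr\,dr' .$$
Hence $\oint_{\partial\mathcal D}\nu^j\Phi\,d\nu=0$ for all $j\ge0$, and the meromorphic function $\Phi$ has no pole in $\mathcal D$.

However, at $\nu_0$ the function $\psi_{k_0}$ is a nonzero multiple of $w_{k_0}$ on $\{r>\rho\}$. So the double integral is nonzero there, and $\Phi$ has a pole at $\nu_0$. This is a contradiction.

Thus, for all small $\varepsilon$, the obstacle $\mathcal O_\varepsilon$ has a resonance with $i\lambda\in\mathcal D$. ∎

## References

[CM] D. Cioranescu and F. Murat, *Un terme étrange venu d'ailleurs*, in Nonlinear Partial Differential Equations and their Applications, Collège de France Seminar II, Pitman, 1982, 98–138.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 15.

[DZ] S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances*, Graduate Studies in Mathematics 200, AMS, 2019.

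[HZ1] P. Hintz and M. Zworski, *Resonances for obstacles in hyperbolic space*, arXiv:1703.01384.

[HZ2] P. Hintz and M. Zworski, *Wave decay for star-shaped obstacles in $\mathbb R^3$: papers of Morawetz and Ralston revisited*, arXiv:1703.01389.

[R] J. Ralston, *Addendum to "The first variation of the scattering matrix"*, J. Differential Equations 28 (1978), 155–162.

[RT] J. Rauch and M. Taylor, *Potential and scattering theory on wildly perturbed domains*, J. Funct. Anal. 18 (1975), 27–59.
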